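\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}
\def\rk{\operatorname{rk}}
\def\ch{\operatorname{ch}}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newcommand{\case}[1]{\par\medskip\noindent\underline{#1}\par\nobreak\smallskip}

\begin{document}

\title[Manifolds swept out by hypersurfaces]{On projective manifolds swept out by hypersurfaces of more than half the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study embedded projective manifolds of dimension $n\ge4$ swept out by smooth hypersurfaces of degree $d\ge3$ and dimension $s>n/2$. We show that such a manifold is a linear projective bundle, or has a dense open subset fibered in hypersurfaces of degree $d$. The bound on $s$ is optimal for all $n$ and $d$. For cubics, and more generally for $d\le\min\{s,2s-n+2\}$, the fibration is the contraction of an extremal ray. This gives the sharp form of a theorem of Watanabe and proves a conjecture of Suzuki.
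\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^N$ be a complex projective manifold of dimension $n$. By a \emph{hypersurface} we mean a subscheme of codimension one in its linear span. Suppose that $X$ is swept out by smooth hypersurfaces of degree $d$ and dimension $s$, that is, one of them passes through a general point of $X$. For large $s$, one expects $X$ to be a linear projective bundle or a fibration in hypersurfaces of degree $d$.

For $s\ge[\frac n2]+d$, this was proved by E.~Sato when $d=1$ \cite{Sa}, by M.~C.~Beltrametti and P.~Ionescu when $d=2$ \cite{BI}, and by K.~Watanabe when $d=3$ \cite[Theorem~1.1]{W}. T.~Suzuki conjectured it for every $d$ under the same bound \cite{Su}. He proved the case $d=4$, and obtained the general case assuming both $s\ge\frac{2n-1}3+d$ and Hartshorne's conjecture on complete intersections. Subvarieties of dimension greater than $n/2$ in complete intersections were studied by Q.~Li \cite{Li}.

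We show that for $d\ge3$ the right bound is $s>n/2$, whatever the degree. For cubics the result is the following.

\begin{them}\label{cubic}
Let $X\subset\PP^N$ be a projective manifold of dimension $n\ge4$ swept out by smooth cubic hypersurfaces of dimension $s>n/2$. Then $X$ has a contraction of an extremal ray which contracts these cubics, and which is a linear projective bundle or has cubic hypersurfaces as general fibers.
\end{them}

This is the case $d=3$ of our main theorem.

\begin{them}\label{main}
Let $X\subset\PP^N$ be a projective manifold of dimension $n\ge4$ swept out by smooth hypersurfaces of degree $d\ge3$ and dimension $s>n/2$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $X$ is a linear projective bundle.
\item[(ii)] There are a dense open subset $X^\circ\subset X$ and a smooth projective morphism $\varphi^\circ:X^\circ\to Y^\circ$ whose fibers are hypersurfaces of degree $d$.
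\end{enumerate}
In both cases, the given hypersurfaces through a general point lie in a fiber. If $d\le\min\{s,2s-n+2\}$ in case {\rm(ii)}, then $X$ has a contraction of an extremal ray with the same general fibers as $\varphi^\circ$.
\end{them}

The last condition holds when $s\ge[\frac n2]+d$, so Suzuki's conjecture follows. For $d>\min\{s,2s-n+2\}$ we do not prove that $\varphi^\circ$ extends to all of $X$. The extension is not needed for the following characterization of hypersurfaces, which improves \cite[Corollary~1.2]{W}.

\begin{cor}\label{char}
Let $X$ be as in Theorem~\ref{main}, and not a linear space. If $X$ has Picard number one, or if the given hypersurfaces through two general points meet, then $X$ is a hypersurface of degree $d$.
\end{cor}

The bound on $s$ cannot be lowered. Intersect the cone in $\PP^{n+2}$ over a smooth $n$-dimensional quadric with a general hypersurface of degree $d$. The result is a smooth $n$-fold of Picard number one which is not a hypersurface. The linear spaces of the cone cut on it a covering family of smooth hypersurfaces of degree $d$ and dimension $[\frac n2]$.

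Our strategy is as follows. The proofs in \cite{BI,W,Su} use lines, which need not exist in our range. We work instead with the normal bundle of a general member, as Ein \cite{E} and Sato did for linear spaces. We show that, if this bundle does not split, the zero loci of its sections are linear spaces. This imposes relations on its Chern numbers, which we play against a strict form of the Khovanskii--Teissier inequalities. (For ample bundles such strict inequalities are due to Ross and Toma \cite{RT}; our bundles need not even be nef.) One kind of non-split bundle survives, on cubic fourfolds, and a global argument excludes it.

Section~2 collects known facts. Section~3 proves the splitting theorem. Section~4 treats the exceptional bundle, and Section~5 constructs the fibration.

\section{Preliminaries}

We work over $\mathbb C$. We write $\PP(V)$ for the space of lines in $V$, and $\hat L\subset V$ for the subspace corresponding to a linear space $L$. Tangent spaces $T_xX$ are embedded projective ones.

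\subsection{Hypersurfaces}

Let $S=\{f=0\}\subset L=\PP^{s+1}$ be smooth of degree $d\ge3$, with $s\ge3$ and hyperplane class $h$. Put $\lambda=d-1$. We use the following standard facts.
\begin{itemize}
\item $\operatorname{Pic}S=\mathbb Zh$, and $H^{2i}(S,\mathbb Q)=\mathbb Qh^i$ for $2i\ne s$. Hence every class of even degree divisible by $h$ is a multiple of a power of $h$.
\item The Gauss map $z\mapsto df(z)$ is finite.
\item Linear spaces in $S$ have dimension at most $s/2$. Only finitely many have dimension $s/2$, since a section of the normal bundle of such a space is a linear syzygy of a regular sequence of forms of degree $\lambda\ge2$.
\end{itemize}
Recall also that the Schur classes of a globally generated bundle are effective.

\begin{lem}\label{ideal}
Let $\I$ be an ideal sheaf on a projective space, generated by $\rho$ independent linear forms cutting out $\Lambda$ and by $t\le2$ forms of degree $d$ which are linearly independent on $\Lambda$. Assume $\dim V(\I)\ge1$. Then $V(\I)$ contains a complete intersection $Z$ of codimension $t$ in $\Lambda$ such that
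\[\I\otimes\OO_Z\cong\OO_Z(-1)^\rho\oplus\OO_Z(-d)^t .\]
If $t\le1$, then $Z=V(\I)$.
\end{lem}

\begin{proof}
Only $t=2$ needs an argument. Write the two forms, in coordinates on $\Lambda$, as $\phi f_1,\phi f_2$ with $f_1,f_2$ coprime, and put $Z=\Lambda\cap\{f_1=f_2=0\}$. The relations among the generators are spanned by the Koszul relations and by $f_2\cdot\phi f_1-f_1\cdot\phi f_2=0$. All their coefficients vanish on $Z$.
\end{proof}

\subsection{Linear spaces and extremal contractions}

Here $X\subset\PP^N$ is a projective manifold of dimension $n$ with hyperplane class $H$.

\begin{them}[\cite{Sa}]\label{sato}
If $X$ is swept out by linear spaces of dimension greater than $n/2$, then it is a linear projective bundle, and these spaces lie in fibers.
\end{them}

\begin{them}[{\cite[Chapter~I]{Z}}]\label{zak}
If $X$ is not linear, its Gauss map $x\mapsto T_xX$ is finite.
\end{them}

\begin{them}[{\cite[Proposition~4.1, Lemma~4.2]{NO}}]\label{NO}
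Let $\K$ be a covering family of lines, and put $\mu=-K_X\cdot\K$. Let $e$ be the dimension of the locus joined to a general point by chains of $\K$-lines. Then $[\K]$ spans an extremal ray in each of the following cases:
\begin{enumerate}
\item[(a)] $K_X+\mu H$ is nef and $\mu+e\ge n-3$;
\item[(b)] the contraction of an extremal ray not containing $[\K]$ has a fiber of dimension at least $n-e$.
\end{enumerate}
\end{them}

In particular, $[\K]$ is extremal whenever $\mu+e\ge n$. Indeed, a $(K_X+\mu H)$-negative extremal ray has length greater than $\mu$, so its nontrivial fibers have dimension at least $\mu$ by \cite[Theorem~1.1]{Wi}.

\section{Vector bundles on hypersurfaces}

Let $S\subset L$ be as in Section~2.1. We call a vector bundle $E$ on $S$ of rank $c$, with $1\le c<s$, \emph{admissible} if
\begin{itemize}
\item $E$ is generically generated by global sections, and
\item $E$ is a subbundle of $(B\otimes\OO(1))\oplus\OO(d)$ for a vector space $B$, and $E\to B\otimes\OO(1)$ is generically injective.
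\end{itemize}

\begin{them}\label{split}
An admissible bundle $E$ is isomorphic to $\OO(1)^u\oplus\OO^{c-u}$ for some $u$, except possibly when $(d,s,c)=(3,4,3)$ and $c_1(E)=h$.
\end{them}

Put $F=E^*(1)$, a quotient of $(B^*\otimes\OO)\oplus\OO(-\lambda)$. Enlarging $B$, we assume $\beta:=\dim B>c$. Let $R\ne S$ be the closed set where $B^*$ does not generate $F$. Then $F|_R$ surjects onto $\OO_R(-\lambda)$.

A section $\sigma$ of $E$ consists of a linear map $\bar\sigma:\hat L\to B$ and a section of $\OO_S(d)$. Its pairing with $\tau\in B^*$, viewed as a section of $F$, is the linear form $\tau\bar\sigma$. Therefore
\begin{equation}\label{tangent}
\sigma(z)=0\ \text{ and }\ \tau(z)=0\quad\Longrightarrow\quad\tau\bar\sigma\in\mathbb C\,df(z).
\end{equation}

A nonzero map $F\to\OO$ is nonzero on some global section, so it splits. The complementary summand of $E$ is zero or admissible of rank at most $s-2$. By induction on $c$, we assume for the rest of this section that
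\[H^0(F^*)=0\quad\text{and}\quad E\text{ is not trivial}.\]
We must show that we are in the exceptional case.

\subsection{Chern numbers}

Define $c_i=c_i(F)h^{s-i}/d$ and $q_i=c_i-\lambda c_{i-1}$, with $q_0=c_0=1$. Let
\[I=\{(z,[\tau]):\tau(z)=0\}\subset S\times\PP(B^*),\]
and let $\Theta$ be its image in $\PP(B^*)$.

\begin{lem}\label{chern}
We have $\operatorname{codim}R\ge2$, $I$ is irreducible, and $\Theta$ spans $\PP(B^*)$. Let $s-k$ be the dimension of the general fiber of $I\to\Theta$. Then $c_i>0$ for $0\le i\le k$, and $c_i=0$ for $i>k$. The ratios $c_i/c_{i-1}$, $1\le i\le k+1$, are strictly decreasing.
\end{lem}

\begin{proof}
The scheme $I$ is the zero locus of a section of $F\boxtimes\OO(1)$. Its fibers have codimension $c$ over $S\setminus R$ and $c-1$ over $R$. So $I$ has pure codimension $c$. If $b$ is the hyperplane class of $\PP(B^*)$, then
\[d\,c_i=h^{s-i}b^{\beta-1-c+i}\cdot I\ge0.\]
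If $R$ contained a divisor, $c_c(F(\lambda))$ would vanish on it. But its degree there is a positive multiple of $\sum c_i\lambda^{c-i}$. Hence $\operatorname{codim}R\ge2$ and $I$ is irreducible. A nonzero vector of $B$ annihilating $\Theta$ would define a nonzero map $F\to\OO$ outside $R$, hence on $S$. So $\Theta$ spans $\PP(B^*)$.

By the Khovanskii--Teissier inequalities \cite[Section~1.6]{L}, the sequence $(c_i)$ is log-concave without internal zeros. Its last nonzero term is $c_k$, and $k\le c$.

Suppose that $c_{i-1},c_i,c_{i+1}$ are positive and form a geometric progression with ratio $\mu$, and choose $i$ maximal. Cut $I$ by general members of $|h|$ and $|b|$ to get an irreducible threefold $\Gamma\subset S'\times\PP^{c-i+1}$, where $S'\subset S$ is a linear section of dimension $i+2$. On $\Gamma$ we have $h^{3-j}b^j=d\,c_{i-1+j}$.

No surface in $\Gamma$ maps to a point $z\in S$. Indeed, this would require $\mathbb C^{c-i+2}\to F_z$ to have a kernel of dimension at least $3$. That happens in codimension $3(i+1)$ outside $R$ and in codimension $3i$ within $R$, so nowhere on $S'$.

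Put $\eta=b-\mu h$, so that $\eta h^2=\eta^2h=0$ on $\Gamma$. By the Hodge index theorem, $\eta$ is numerically trivial on a general member of $|h|$. Thus $\eta hP=0$ for every surface $P\subset\Gamma$. Since $\eta$ is positive on curves contracted by $h$, no such $P$ maps to a curve of $S$. So $h$ is big on $P$, and the index theorem gives $\eta^2P\le0$.

For large $j$, both $b$ and $jh-b$ are effective, and $\eta^2b+\eta^2(jh-b)=0$. Hence $\eta^2b=0$. This says $c_{i+2}=\mu c_{i+1}$, contradicting the choice of $i$.
\end{proof}

\subsection{Zero loci of sections}

\begin{lem}\label{zero}
Let $\sigma\ne0$ be a section of $E$ which has a zero. Then its zero scheme is the linear space $\Lambda_\sigma=\PP(\ker\bar\sigma)$. Its dimension $i$ satisfies $s-c\le i\le k+1$, and
\[q_j=0\quad\text{whenever}\quad i-(s-c)<j\le i\ \text{ and }\ 2j\ne s.\]
\end{lem}

\begin{proof}
The zero scheme has dimension at least $s-c$. Its ideal $\I\subset\OO_L$ is generated by the entries of $\bar\sigma$, by $f$, and by one more form of degree $d$. Take $\rho=\rk\bar\sigma\ge1$, $t$ and $Z$ as in Lemma~\ref{ideal}, and put $i=\dim Z=s+1-\rho-t$.

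Since $S$ is smooth, $f$ is a minimal generator of $\I$ at every point of $Z$. So $\sigma$ gives a surjection of vector bundles
\[F|_Z\longrightarrow\big(\OO_Z^\rho\oplus\OO_Z(-\lambda)^t\big)/\OO_Z(-\lambda).\]
Its kernel has rank $i-(s-c)$ and total Chern class $c(F)(1-\lambda h)^{1-t}$. Hence this class vanishes on $Z$ in degrees greater than $i-(s-c)$.

If $t\ge1$, then $Z$ is a hypersurface section of a subscheme of $S$, so its class is a multiple of $h^{s-i}$. For $t=2$ we get $\sum_{j\le i}c_j\lambda^{i-j}=0$, which is absurd. For $t=1$ we get $c_{s-\rho}=0$, that is, $s-k>\rho$.

Now suppose that $t\le1$ and $s-k>\rho$. Every $\tau\in\Theta$ vanishes on a set of dimension at least $s-k$. This set meets $Z$, because $Z$ has codimension at most $\rho+1$ in $L$. The intersection contains a curve, because $Z$ has codimension at most $\rho$ in $S$. By \eqref{tangent} and the finiteness of the Gauss map, $\tau\bar\sigma=0$. This is impossible, as $\Theta$ spans $\PP(B^*)$.

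Therefore $t=0$ and $s-k\le\rho=s+1-i$. The remaining assertion follows from the vanishing above.
\end{proof}

Choose $A\subset H^0(E)$ of dimension $c$ which generates $E$ generically. As $E$ is not trivial, $A\otimes\OO\to E$ degenerates along a nonempty divisor $D$. Let $J$ be an irreducible component of
\[\{(z,[\sigma]):\sigma(z)=0\}\subset S\times\PP(A)\]
whose image is a component $D_0$ of $D$. Let $\Sigma$ be its image in $\PP(A)$, and let $m=\dim\Lambda_\sigma$ for general $\sigma\in\Sigma$. These spaces sweep out $D_0$, so $m<s/2$.

If $s-c\ge2$, Lemma~\ref{zero} gives $c_m=\lambda c_{m-1}=\lambda^2c_{m-2}>0$, contrary to Lemma~\ref{chern}. Thus $c=s-1$, and
\begin{equation}\label{signs}
q_j>0\ \ (0\le j<m),\qquad q_m=0,\qquad q_j<0\ \ (m<j\le k+1).
\end{equation}
In particular, every $\Lambda_\sigma$ has dimension $m$ or $s/2$. In the second case we call $\sigma$ \emph{special}.

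\subsection{Case where $c=s-1$}

Let $C\to\PP(A)$ be a morphism from a projective manifold, and assume that all sections in its image have zero loci of the same dimension $i\ge1$. Let $a$ be the pull-back of the hyperplane class, and put $\rho=s+1-i$. The kernels of the maps $\bar\sigma$ form a subbundle $\W\subset\hat L\otimes\OO_C$. The bundle $\G=(\hat L/\W)^*(a)$ has rank $\rho$ and is generated by $B^*$. On $\PP(\W)$, the surjections in the proof of Lemma~\ref{zero} give
\begin{equation}\label{seq}
0\to Q\to F\to\G/\OO(a-\lambda h)\to0,\qquad\rk Q=i-1.
\end{equation}
Put $w_l=c_l(\W^*)$, and let $y_j$ be the part of degree $j$ of $1/c(\G^*)$. Since $c(\W^*)=1/c(\G(-a))$, we have
\begin{equation}\label{w}
w_l=\sum_j(-1)^j\binom{\rho+l-1}{l-j}y_ja^{l-j}.
\end{equation}

\begin{lem}
Only finitely many points of $\PP(A)$ are special.
\end{lem}

\begin{proof}
Otherwise a pencil $C$ of sections vanishes on one linear space of dimension $i=s/2$. Then $\G=\OO(a)^\rho$, and the coefficient of $h^{i-1}a$ in $c_i(Q)=0$ is $c_{i-1}-\rho q_{i-1}$. This is positive by \eqref{signs}, because $m\le i-1\le k$.
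\end{proof}

Let $\Sigma^\circ\subset\Sigma$ be the set of nonspecial points. From now on $C$ maps to $\Sigma^\circ$, so $\rho=s+1-m$. For $\sigma\in\Sigma^\circ$, let $Q_\sigma$ be the corresponding bundle on $\Lambda_\sigma$. Its Chern classes are $q_jh^j$, and
\[Q_\sigma^*(1)=E|_{\Lambda_\sigma}/N_{\Lambda_\sigma/S}.\]
Let $r-1$ be the dimension of the general fiber of $J\to D_0$. Then $\dim\Sigma=s-2+r-m$.

\begin{lem}\label{Q}
Assume $m\ge2$, and let $\sigma\in\Sigma^\circ$.
\begin{enumerate}
\item[(a)] Every nonzero section of $Q_\sigma^*(1)$ is nowhere zero.
\item[(b)] $h^0(Q_\sigma^*(1))\ge m-r$.
\item[(c)] $r\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Line bundles on $\Lambda_\sigma$ have no $H^1$, so $Q_\sigma$ is a quotient of $\OO^{\beta-\rho}\oplus\OO(-\lambda)^2$. If a nonzero section of $Q_\sigma^*(1)$ has a zero, Lemma~\ref{ideal} therefore applies to its zero scheme. It gives $Z$ of dimension $j<m$ and a surjection $Q_\sigma|_Z\to\OO^{\rho'}\oplus\OO(-\lambda)^t$ whose kernel has rank $j-1$. But the coefficient of $h^j$ in $c(Q_\sigma)/(1-\lambda h)^t$ is positive by \eqref{signs}.

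(b) By semicontinuity we may take $\sigma$ general. Consider the deformations of the pair $(\Lambda_\sigma,\sigma)$ in which the section stays in $A$ and vanishes on the subvariety. They form a space of dimension $\dim\Sigma+1$.

Over a small extension, choose a lift of the section and local lifts of the subvariety. The restrictions of the section to these local lifts agree modulo $N_{\Lambda_\sigma/S}$, so they define an element of $H^0(Q_\sigma^*(1))$. If it is zero, there are unique local lifts on which the section vanishes, and they glue. So $H^0(Q_\sigma^*(1))$ is an obstruction space relative to $A$. Hence $\dim\Sigma+1\ge c-h^0(Q_\sigma^*(1))$, which is the assertion.

(c) Suppose $r\ge2$. The variety
\[U=\{(\sigma,\tau)\in\Sigma^\circ\times\PP(B^*):\tau\bar\sigma=0\}\]
is irreducible of dimension $\dim\Sigma+\beta-1-\rho=\beta+r-4$. For $(\sigma,\tau)\in U$, the restriction of $\tau$ to $\Lambda_\sigma$ is a section of $Q_\sigma$. It has a zero, since $q_{m-1}\ne0$. So $U$ maps to $\Theta$.

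Conversely, a general $\tau\in\Theta$ vanishes at some point $z$ of the ample divisor $D_0$. The fiber of $J$ over $z$ contains a curve, so by \eqref{tangent} it contains some $\sigma$ with $\tau\bar\sigma=0$. This $\sigma$ is not special, since $\Theta$ spans $\PP(B^*)$. Thus $U$ dominates $\Theta$, which has dimension $\beta-1-c+k$.

Outside $D$, the zero locus of $\tau$ is cut out by the linear forms $\tau\bar\sigma$, $\sigma\in A$. For general $\tau\in\Theta$ it has codimension $k$, so these forms span a space of dimension at least $k$. The general fiber of $U\to\Theta$ therefore has dimension at most $c-k-1$. Hence $\beta+r-4\le\beta-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
We distinguish three cases, using
\begin{equation}\label{ch}
\ch Q=\ch F-\ch\G+e^{a-\lambda h}
\end{equation}
and the fact that $1,h,\dots,h^m$ is a basis of $H^*(\PP(\W))$ over $H^*(C)$.

\case{Case $m\ge3$}
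Here $s\ge7$, so $\ch_2F$ and $\ch_3F$ are multiples of powers of $h$. The set $\Sigma^\circ$ contains complete curves. If $r=1$, take for $C$ the normalization of any of them. If $r=2$, take one in the fiber of $J$ over a general point $z\in D_0$.

By Lemma~\ref{Q}, the sections of $Q_\sigma^*(1)$ span a trivial subbundle of corank at most $r-1\le1$. So either all $Q_\sigma^*(1)$ are trivial, or $r=2$ and each is an extension of a negative line bundle by a trivial bundle. Hence $Q$ surjects onto $\N(h)$ for a bundle $\N$ on $C$. The kernel is zero, or is a line bundle of class $qh+\nu\xi$ with $q\ge2$, where $\xi$ is the class of a fiber. Put $\nu=q=0$ if the kernel is zero.

The coefficients of $h\xi$ and $h^2\xi$ in \eqref{ch} give
\[\deg\N+\nu q^j=(-\lambda)^j\deg a\qquad(j=1,2).\]
Thus $\nu q(q-1)=\lambda(\lambda+1)\deg a>0$. So $r=2$ and $\nu>0$. On the section $\{z\}\times C$ of $\PP(\W)$, the trivial bundle $F$ then has a subbundle of positive degree, a contradiction.

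\case{Case $m=2$}
Here $s\ge5$, $\rho=s-1$, and $Q$ is a line bundle of class $qh+a-c_1(\G)$, where $q=q_1$ is a positive integer. We can take for $C$ a surface mapping generically finitely to $\Sigma^\circ$, since $\dim\Sigma\ge s-3$ and there are no special points for odd $s$.

Write $p_j=j!\ch_j$ and $\gamma=1+\lambda/q$. Degree two of \eqref{ch} gives $c_1(\G)=\gamma a$ and $p_2(\G)=(1-(\gamma-1)^2)a^2$. Hence $y_2=\gamma a^2$, and by \eqref{w}
\begin{equation}\label{w12}
w_1=(\rho-\gamma)a,\qquad w_2=\Big(\tbinom{\rho+1}2-\rho\gamma\Big)a^2.
\end{equation}
Put $\kappa=p_3(F)h^{s-3}/d-\lambda^3-q^3$. For $s\ne6$, degree three of \eqref{ch} reads
\begin{equation}\label{three}
\kappa h^3+3\lambda q\gamma\,ah^2-3\lambda\gamma\,a^2h+(1+(\gamma-1)^3)a^3-p_3(\G)=0 .
\end{equation}
For $s=6$ this holds after multiplication by $h$.

Suppose $s\ne6$. Substituting $h^3=w_1h^2-w_2h+w_3$, we obtain
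\[\kappa w_1=-3\lambda q\gamma a,\qquad\kappa w_2=-3\lambda\gamma a^2 .\]
So $aw_1=qw_2$. By \eqref{w12} this means
\[2(q+\lambda)(q\rho-1)=q\rho(q\rho+q-2).\]
Thus $q\rho-1$ divides $q-1$, which forces $q=1$. It follows that $\gamma=d$, $\rho=2d$, $w_1=da$, $w_2=da^2$ and $\kappa=-3\lambda$.

Now $s=2d+1$ is odd and $\dim\Sigma\ge4$, so we may repeat the computation with $C$ of dimension four. From $\ch\G=(s+2-\ch\W^*)e^a$ we get $p_3(\G)=(5d-d^3)a^3-3w_3$. The constant term of \eqref{three} then gives
\[3(d-2)w_3=d(2d+1)(d-2)a^3.\]
So the Schur class $w_2^2-w_1w_3$ of the globally generated bundle $\W^*$ equals $d^2(1-\frac{2d+1}3)a^4<0$, a contradiction.

Suppose $s=6$, so that $c_1(E)=(5-\lambda-q)h$. If $q\ge2$, then $D$ is a hyperplane section. It is reduced, so $r=1$, and Lemma~\ref{Q}(b) gives $h^0(\OO(1-q))\ge1$, which is false. So $q=1$ and $\gamma=d$. Since $w_2=(15-5d)a^2\ge0$, we get $d=3$, $w_1=2a$ and $w_2=0$. Multiplying \eqref{three} by $h$ gives $4\kappa+18=0$. But $\kappa=c_1^3-3c_1c_2+3c_3-9$ is an integer, a contradiction.

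\case{Case $m=1$}
Here $\Sigma=\PP(A)=\PP^{s-2}$, $\rho=s$ and $Q=0$. By \eqref{ch}, $c_1(F)=\lambda h$ and $c_1(\G)=a$. As $c_1(E)=(s-d)h$ is positive, $s\ge d+1$.

If $s\ge5$, take $C=\PP^3\subset\Sigma^\circ$ and regard the $y_j$ as numbers. Since $\G$ is globally generated and $y_1=1$, we have $0\le y_3\le y_1y_2=y_2$. Then \eqref{w} gives $w_3\ge\binom{s+2}3-\binom{s+2}2>0$, although $\W$ has rank two. Hence $s=4$, $d=3$ and $c_1(E)=h$.
\end{proof}

\section{Projective $7$-folds swept out by cubic fourfolds}

In this section we exclude the exceptional case of Theorem~\ref{split}.

\begin{pro}\label{seven}
No projective manifold $X\subset\PP(V)$ of dimension $7$ is swept out by smooth cubic fourfolds whose normal bundles, with their natural embeddings, are admissible and do not split.
\end{pro}

\subsection{The exceptional bundle}

Let $E$ be a non-split admissible bundle, and keep the notation of Section~3. Then $D$ is the section of $S$ by a hyperplane $H=\{g=0\}$ of $L$. It is an integral cubic threefold with isolated singularities. Every $\sigma\in A$ vanishes on a line, or on a plane if it is special.

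\begin{lem}\label{tensor}
There are a three-dimensional space $B_0$, an inclusion $B_0\oplus A\subset B$, and maps $M(x):A\to B_0$ depending linearly on $x\in\hat L$, such that
\[\bar\sigma(x)=(M(x)\sigma,\ g(x)\sigma)\quad(\sigma\in A),\qquad D=H\cap\{\det M=0\}.\]
\end{lem}

\begin{proof}
First take $B^*=H^0(F)$. The injection $F\to A^*\otimes\OO(1)$ has determinant $g$, so $H^0(F)\subset A^*\otimes\hat L^*$ contains $A^*\otimes g$. Let $B_0^*$ be a complement; this defines $M$.

On a general line of $\PP(A)$, the bundle $\G$ has rank $4$ and degree $1$, and $A^*\otimes g$ generates a subbundle $\OO(1)$. The quotient is globally generated of degree $0$, hence trivial. So an element of $B_0^*$ which vanishes modulo $g$ at one general $\sigma$ does so at every $\sigma$, and is zero. Thus $\dim B_0=3$. The spaces $\Lambda_\sigma=\{g=M\sigma=0\}$ have union $D$, so $\det M$ is the equation of $D$ in $H$.

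The cokernel of the transpose of $M$ on $H$ is torsion-free of rank one on $D$. It surjects onto the cokernel of $F\to A^*\otimes\OO(1)$, so the two are equal. Hence $F$ is globally generated.

The resulting morphism $\PP(E)\to\PP(B_0\oplus A)=\PP^5$ is surjective, because $x\mapsto M(x)\sigma/g(x)$ is the projection of $S$ from the line $\Lambda_\sigma$. So all its fibers contain curves. If the original map $B^*\to H^0(F)$ were not surjective, $R$ would therefore contain a curve. On it the globally generated bundle $F$ would have the quotient $\OO(-2)$, which is impossible.
\end{proof}

There are points of $H$ where $\rk M\le1$, as this condition has codimension at most four. They are singular points of $D$, hence finite in number. At each of them $H$ is the tangent space of $S$.

\subsection{Proof of Proposition~\ref{seven}}

Assume the contrary. Choose a three-dimensional subfamily $(S_t)_{t\in T}$ which sweeps out $X$. After shrinking $T$, Lemma~\ref{tensor} applies to every member, with $B=V/\hat L_t$ and with $A$ the tangent space of $T$ at $t$. The map $\bar\sigma$ is the derivative of $L_t$ in the direction $\sigma$. Write $H_t$ and $D_t$ accordingly.

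Since $c_3(E)$ is the class of a line, any two members meet, necessarily in positive dimension. On the other hand, the limit of $L_t\cap L_{t'}$ as $t'\to t$ in the direction $\sigma$ lies in $\Lambda_\sigma$. So for general $t,t'$, the intersection $\ell=L_t\cap L_{t'}$ is a line, and it equals $S_t\cap S_{t'}$.

We claim that $\ell\subset H_t$. Let $A\hat\ell\subset B$ be the span of the spaces $\bar\sigma(\hat\ell)$. Differentiating in $t$ shows that $A\hat\ell\subset(\hat L_t+\hat L_{t'})/\hat L_t$, which has dimension $4$. If $\ell\cap H_t$ were a single point $x$, then $\dim A\hat\ell=3+\rk M(x)$, so $\rk M(x)\le1$. But then $H_t=T_xS_t\supset\ell$. This proves the claim, and by symmetry $\ell=H_t\cap H_{t'}$.

Fix a general $t$. On the blow-up of $T$ at $t$, the map $t'\mapsto\ell$ is regular at each nonspecial $[\sigma]$, with value $\Lambda_\sigma$. These lines are distinct, since $\rk M\le1$ holds at only finitely many points. The lines on $D_t$ form a two-dimensional family, as a general hyperplane section of $D_t$ is a smooth cubic surface. Hence a general $\ell$ is a general $\Lambda_\sigma$. Moreover, for each nonspecial $\sigma$ there is a curve $\Gamma_\sigma\subset T$ through $t$, with tangent direction $\sigma$, along which $L_t\cap L_{t'}=\Lambda_\sigma$.

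\case{Case where $M$ vanishes at no point of $H_t$}
For general $\sigma$ we have $A\hat\Lambda_\sigma=B_0$. Otherwise $M$ would restrict on $\Lambda_\sigma$ to a $2\times2$ matrix, whose determinant has a zero. Then all $\Lambda_\sigma$ would pass through one singular point of $D_t$, and $M$ would vanish there.

Differentiating $\ell\subset H_{t'}$ in $t$ now gives $B_0\subset(\hat L_t+\hat H_{t'})/\hat L_t$, with equality by dimension. So the span $\Pi$ of all the $H_{t'}$ lies in the $8$-dimensional linear space determined by $L_t$ and $B_0$. It does not contain the general $L_t$, for then it would also contain the directions $B_0\oplus A$. Thus $\dim\Pi\le7$.

Let $p\in H_t$ be a point with $\rk M(p)=1$. The curves $\Gamma_\sigma$ with $\sigma\in\ker M(p)$ sweep out a surface of members $S_{t'}$ through $p$. For general $t'$ in this surface, a two-dimensional space of tangent directions fixes $p$. So the matrix of $S_{t'}$ has rank at most one at $p$, and $H_{t'}=T_pS_{t'}\subset T_pX$. As $H_t\cap H_{t'}$ is at most a line, it follows that $T_pX=\langle H_t,H_{t'}\rangle=\Pi$.

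The point $p$ moves with $t$, since $M(p)\ne0$. This contradicts Theorem~\ref{zak}.

\case{Case where $M(p)=0$ for some $p\in H_t$}
Now $D_t$ is a cone with vertex $p$ over a smooth cubic surface. All $\Lambda_\sigma$ contain $p$, so $p$ lies on every member and is the vertex of every $D_{t'}$. Thus all $H_t$ lie in $\Pi:=T_pX$. They sweep out $\Pi$, because $\det M\ne0$. As before, $L_t\not\subset\Pi$. Put
\[\pi(t)=\hat L_t/\hat H_t\in\PP(V/\hat\Pi).\]
By Lemma~\ref{tensor}, $\pi$ is an immersion. Let $\Delta\subset X\cap\Pi$ be the closure of $\bigcup D_t$. It has dimension at least $5$, since $M$ has rank two at a general point of $D_t$.

Write $X$ near $p$ as a graph over $\Pi$. The cubic $S_t$ is a graph over $H_t$ whose leading term is an equation $C_t$ of $D_t$. Hence the quadratic term of the graph of $X$ vanishes on every $H_t$, and so is zero. Its cubic term $\Phi:\hat\Pi\to V/\hat\Pi$ satisfies
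\[\Phi|_{H_t}=C_t\cdot\pi(t).\]
As $\Phi$ vanishes on $\Delta$, its differential has rank at most two at a general point $x\in\Lambda_\sigma$. The image of this differential contains $\pi(t')$ for all $t'\in\Gamma_\sigma$. So $\pi(\Gamma_\sigma)$ lies on a line for general $\sigma$, and $\pi(T)$ is dense in a linear space $\PP^3$.

By Bertini's theorem, the preimage in $T$ of a general line is irreducible. Hence all members over that line contain the same $\Lambda_\sigma$. It follows that $H_t$ depends only on $\pi(t)$. We may therefore let $t$ range over $\PP^3$. Then $H_t$ is defined outside codimension two, and $\Phi|_{H_t}$ is always proportional to $t$.

We next show that $H_t$ has equations linear in $t$. Let $\mathcal B\subset\hat\Pi^*\otimes\OO_{\PP^3}$ be the saturated subsheaf with general fiber $H_t^\perp$. Fix a general $t_0$, with matrix $M$, and let $\sigma(t)$ be the linear projection from $t_0$. The three entries of $M\sigma(t)$ define a saturated subsheaf $\OO(-1)^3\subset\hat H_{t_0}^*\otimes\OO$. Since $H_t\supset\Lambda_{\sigma(t)}$, restriction to $H_{t_0}$ gives a map $\mathcal B\to\OO(-1)^3$.

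Take a general line through $t_0$, with direction $\sigma$. For $t\ne t_0$ on it, $\Phi$ vanishes on $H_t\cap H_{t_0}$. So this is a linear space in $D_{t_0}$ containing the general line $\Lambda_\sigma$, and it equals $\Lambda_\sigma$. Hence our map is bijective at $t$. It is also bijective at $t_0$, where it is the derivative of $H_t^\perp$, and the entries of $M\sigma$ are independent. Its determinant thus vanishes on no divisor, and $\mathcal B\cong\OO(-1)^3$.

Consequently there is a $4\times3$ matrix $y$ of linear forms on $\Pi$ such that $H_t=\{x:t\cdot y(x)=0\}$ for $t$ outside codimension two. Let $\Psi$ be the vector of its signed maximal minors. Then $\Psi|_{H_t}=C'_t\cdot t$ for a cubic form $C'_t$. For general $t$, this form is nonzero and defines $D_t$: a general point of $\Pi$ lies on finitely many $H_t$, and a point of $\Lambda_\sigma$ on infinitely many. As for $\Phi$, the differential of $\Psi$ has rank two at a general point of $\Delta$. So $\Delta$ is a component of $\{\Psi=0\}$.

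The locus $\{\rk y\le1\}\subset\Pi$ has dimension at least $7-6=1$. Let $x$ be a point of it. Then $\Psi$ vanishes to order two at $x$, and $x\in H_t$ for $t$ in a plane $P\subset\PP^3$. Every line of $\PP^3$ meets $P$, so the closure $W$ of the union of the $H_t$, for general $t\in P$, contains $\Delta$. In particular, $W$ spans $\Pi$.

If $C'_t\ne0$ for general $t\in P$, the cubic $\{C'_t=0\}\subset H_t$ lies in $X$, being a limit of cubics $D_{t'}$, and it is singular at $x$. Otherwise $W\subset\{\Psi=0\}$, so $W=\Delta\subset X$. In both cases $H_t\subset T_xX$ for general $t\in P$. Hence $T_xX=\Pi$ along a curve, again contradicting Theorem~\ref{zak}. \qed

\section{Projective manifolds swept out by hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $s<n$. Note that $s\ge3$. Let $T$ be a component of the Hilbert scheme of $X\subset\PP(V)$ whose general members are smooth hypersurfaces of degree $d$ and dimension $s$ sweeping out $X$. Let $S=S_t$ be a general member, $L=L_t$ its span, and $B=V/\hat L$.

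The bundle $E=N_{S/X}$ has rank $c=n-s<s$ and is generically generated by global sections. It is a subbundle of
\[N_{S/\PP(V)}=(B\otimes\OO(1))\oplus\OO(d).\]
The projection $E\to B\otimes\OO(1)$ fails to be injective at $x$ exactly when $L\subset T_xX$.

\case{Case where $L\subset T_xX$ for all $x\in S$}
Here $E=\OO(d)\oplus E'$, where $E'\subset B\otimes\OO(1)$ is zero or admissible of rank $c-1\le s-2$. By Theorem~\ref{split}, $E'$ is a sum of copies of $\OO$ and $\OO(1)$. So for every $x\in\hat L$, the vectors $\bar\sigma(x)$, $\sigma\in H^0(E')$, span a space of dimension at most $c-1$. The union of the $L_t$ therefore has dimension at most $(s+1)+(c-1)=n$, and its closure is $X$. Theorem~\ref{sato} gives (i).

\case{Case where $L\not\subset T_xX$ for general $x\in S$}
Now $E$ is admissible. By Theorem~\ref{split} and Proposition~\ref{seven},
\[E=(B_1\otimes\OO(1))\oplus\OO^{c-u}\]
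for a subspace $B_1\subset B$ of dimension $u$. In particular, $H^1(E)=0$, so the Hilbert scheme is smooth at $t$. Let $\hat\Pi_t\subset V$ be the preimage of $B_1$.

We first find a hypersurface $G\supset S$ in $X$, of degree $d$, with trivial normal bundle. If $u=0$, take $G=S$. Otherwise fix a general $x\in S$. The members through $x$ form a smooth germ $T'\subset T$, whose tangent space at each point is $B_1\otimes x^\perp$.

For a tangent vector $\sigma$ of $T'$, the derivative $\partial_\sigma\Pi:\hat\Pi_t\to V/\hat\Pi_t$ kills $\hat L$. The symmetry of second derivatives gives
\[\partial_\sigma\Pi(\bar\sigma'(z))=\partial_{\sigma'}\Pi(\bar\sigma(z))\qquad(z\in\hat L).\]
Take $\bar\sigma=v\otimes\xi$ and $\bar\sigma'=v'\otimes\xi'$ with $\xi,\xi'$ independent, and choose $z$ with $\xi(z)=0\ne\xi'(z)$. We obtain $\partial_\sigma\Pi(v')=0$. So $\Pi_t$ is a constant space $\Pi$ along $T'$.

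By dimension, the $L_t$ with $t\in T'$ fill an open set of the $(s+1)$-planes of $\Pi$ through $x$. The $S_t$ sweep out an irreducible subvariety $G\subset X\cap\Pi$, which is a hypersurface of $\Pi$ and is not a cone with vertex $x$. By Bertini's theorem, $S_t=G\cap L_t$ for general $t\in T'$. So $G$ has degree $d$ and dimension $e=s+u$.

The bundle $N_{G/X}$ restricts to $E/\OO(1)^u=\OO^{c-u}$ on $S$. It is therefore trivial, by Horrocks' argument \cite[Chapter~I, Section~2.3]{OSS}. Indeed, let $\N$ be a bundle on a hypersurface of dimension at least three which is trivial on a hyperplane section. Then $H^1(\N(j-1))\to H^1(\N(j))$ is onto for all $j$. So all these groups vanish, and the trivializing sections lift.

It follows that the Hilbert scheme is smooth at $[G]$, and that the universal family is \'etale over $X$ along $G$. A general deformation of $G$ is thus smooth. Let $Y^\circ$ be the open set of smooth deformations with trivial normal bundle.

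We claim that distinct members $G,G'$ of $Y^\circ$ are disjoint. Suppose they meet. Their intersection product is zero, since $N_{G/X}$ is trivial. So they do not meet properly, and $\dim(G\cap G')>2e-n\ge1$. Apply Lemma~\ref{ideal} to the ideal of $G\cap G'$ in the span of $G'$. The trivial bundle $N_{G/X}^*|_Z$ surjects onto the nonzero bundle
\[\big(\OO_Z(-1)^\rho\oplus\OO_Z(-d)^j\big)/\OO_Z(-d),\qquad j\le2.\]
Comparing ranks gives $\dim Z\ge2e-n\ge1$. If $j=2$, this bundle is a sum of negative line bundles. If $j\le1$, then $\dim Z\ge2$ and $H^1(\OO_Z(-d))=0$. In both cases it has no sections, a contradiction.

The universal family over $Y^\circ$ is therefore an open subset $X^\circ$ of $X$, which gives (ii). A smooth hypersurface of dimension $s$ through a point of $X^\circ$ meets the fiber through that point in positive dimension. As its Picard number is one, it lies in that fiber.

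Finally, assume $d\le\min\{s,2s-n+2\}$. The fibers $G$ are covered by lines, which belong to a covering family $\K$ on $X$ with $\mu=-K_X\cdot\K=e+2-d$. Since $G$ has Picard number one, it is connected by chains of $\K$-lines. We have $\mu+e\ge n$, so $[\K]$ spans an extremal ray by Theorem~\ref{NO}. Its contraction $\varphi$ contracts $G$.

The closure of the preimage of any divisor of $Y^\circ$ has degree zero on $\K$. It therefore contains every fiber of $\varphi$ that it meets. Hence a general fiber of $\varphi$ is a fiber of $\varphi^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic} and Corollary~\ref{char}]
For $d=3$, the condition $d\le\min\{s,2s-n+2\}$ is automatic, and a linear projective bundle is the contraction of an extremal ray. This gives Theorem~\ref{cubic}.

If the base of the fibration in Theorem~\ref{main} has positive dimension, the hypersurfaces through two general points are disjoint. Moreover, some nonzero effective divisor misses a general fiber, so the Picard number of $X$ is at least two. Under the assumptions of Corollary~\ref{char}, the base is therefore a point.
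\end{proof}

\end{document}
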